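\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Que}[Lem]{Question}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Tran}{\mathrm{Tran}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Transitively-Saturated Property via Independent Segments]
{Transitively-Saturated Property via Independent Orbit Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Tian and Wang proved that a system with the $g$-almost product property
and a fully supported invariant measure is transitively-convex-saturated, and
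that uniform separation makes it transitively-saturated. We give a short proof
of their whole theorem. For each $n$ we draw one random orbit segment of length
$n$ from an invariant measure, trace the concatenation, and apply the law of
large numbers.

The argument computes the entropy of every transitively-saturated set, with no
separation hypothesis. Both saturation statements follow by exchanging a limit
with an infimum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pfister and Sullivan \cite{PS} computed the topological entropy of the set of
points whose empirical measures accumulate on a prescribed set. Huang, Tian and
Wang \cite{HTW} showed that the transitive points of this set already carry all
of its entropy, and based their results on Banach recurrence and Lyapunov
regularity on that fact. In this paper we prove their theorem by a simpler
method, which needs only textbook ergodic theory \cite{Wal} and Kolmogorov's
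strong law of large numbers.

Throughout, $T$ is a continuous self-map of a compact metric space $(X,d)$. We
write $M(X)$ for the Borel probability measures, $M(T,X)$ for the invariant
ones, and $S_\mu$ for the support of $\mu$. Logarithms are to base $2$, and
entropies may be infinite.

\subsection{Main Results}

\subsubsection{Transitively-saturated property}
Let $M_x$ be the set of limit points of the empirical measures
$\Upsilon_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx}$. Let $\Tran$ be the set of
points whose $\omega$-limit set $\omega_T(x)$ equals $X$. For
$K\subseteq M(T,X)$ put
\[
G_K=\{x\in X: M_x=K\},\qquad G_K^T=G_K\cap\Tran .
\]
Bowen's entropy $\htop$ and the two dynamical hypotheses below are recalled in
Section~\ref{sec:prelim}.

\begin{Def}[\cite{HTW}]
The map $T$ is \emph{transitively-saturated} if
\begin{equation}\label{eq:sat}
G_K^T\neq\emptyset\quad\text{and}\quad \htop(T,G_K^T)=\inf_{\mu\in K}h_\mu(T)
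\end{equation}
for every nonempty compact connected $K\subseteq M(T,X)$. It is
\emph{transitively-convex-saturated} if \eqref{eq:sat} holds for every such $K$
that lies in the convex hull of finitely many invariant measures.
\end{Def}

\begin{maintheorem}[Huang--Tian--Wang \cite{HTW}]\label{thm:A}
Let $(X,T)$ have the $g$-almost product property and an invariant measure of
full support.
\begin{enumerate}
\item $T$ is transitively-convex-saturated. The ergodic measures with minimal
support are dense in $M(T,X)$, and the almost periodic points are dense in $X$.
\item If $T$ also has the uniform separation property, then $T$ is
transitively-saturated.
\end{enumerate}
\end{maintheorem}

\subsubsection{An entropy formula for every $K$}
For $\mu\in M(T,X)$ define its \emph{entropy at scale} $\eps>0$ by
\begin{equation}\label{eq:scale}
h_\mu(\eps)=\inf\{h_\mu(T,\xi):\ \diam\xi\le\eps,\ \mu(\partial\xi)=0\}.
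\end{equation}
Here $\xi$ runs over the finite Borel partitions of $X$, $\diam\xi$ is the
largest diameter of an atom, and $\partial\xi$ is the union of the boundaries
of the atoms. We deduce Theorem~\ref{thm:A} from the following formula.

\begin{maintheorem}\label{thm:B}
Let $(X,T)$ have the $g$-almost product property and an invariant measure of
full support. For every nonempty compact connected $K\subseteq M(T,X)$, the set
$G_K^T$ is nonempty and
\[
\htop(T,G_K^T)=\htop(T,G_K)=\lim_{\eps\to0}\ \inf_{\mu\in K}h_\mu(\eps).
\]
\end{maintheorem}

\subsection{Relation to earlier work}

\subsubsection{Previous proofs}
The proof in \cite{HTW} extends the construction of \cite{PS}. Entropy density
of ergodic measures \cite{PS05} and uniform separation provide large separated
sets near each measure of $K$. These sets are repeated many times, with lengths
and repetition numbers chosen inductively, and are interleaved with almost
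periodic orbits, whose density must be established first. The entropy of the
resulting Cantor-like set is estimated by a lemma from \cite{PS}. The convex
case requires a second construction, whose details are omitted in \cite{HTW}.
Later variants for packing entropy \cite{HTZ}, metric mean dimension
\cite{Yuan} and Lorenz attractors \cite{HTWZ} also rely on separated sets.

\subsubsection{The present proof}
We choose independent points $x_n$ with laws $\mu_n\in K$ and trace the sequence
\begin{equation}\label{eq:concat}
x_1;\quad x_2,Tx_2;\quad x_3,Tx_3,T^2x_3;\quad\dots
\end{equation}
By invariance, the $n$th segment has expected empirical measure exactly
$\mu_n$. Its expected information with respect to a partition $\xi$ is at least
$nh_{\mu_n}(T,\xi)$. Both facts hold for \emph{every} $n$ and \emph{every}
invariant measure, ergodic or not, and independence turns them into almost sure
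statements.

No individual segment has to be typical. We therefore construct no separated
sets, choose no lengths or repetition numbers, and use neither entropy density,
nor Katok's entropy formula, nor the Shannon--McMillan--Breiman theorem. One
construction serves both parts of Theorem~\ref{thm:A}, and the density of
almost periodic points becomes a consequence instead of an input.

\begin{Rem}
Several ingredients are borrowed, although all are proved below. Bounding
dimension from below by a measure goes back to Billingsley \cite{Bil}, and
non-stationary product measures are a classical tool for saturated sets of
digit sequences; see Cajar \cite{Caj}. Lemma~\ref{lem:part} is the familiar
device of a random radius. Lemma~\ref{lem:count} is a version of Bowen's
counting argument \cite{Bow}, and the comparison of dynamical balls with
Hamming balls is Katok's \cite{Kat}. The chain in Lemma~\ref{lem:chain} is
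Sigmund's \cite{Sig}. Tracing in the mean is derived from almost specification
in \cite{KKO,WOC} and applied to the nonemptiness of $G_K$ in \cite{KLO}. The
idea of inserting segments that visit an open set more often than mistakes can
occur is used in \cite{HTW}, with almost periodic orbits. The set $Y$ in
Section~\ref{sec:minimal} is a special case of a construction in \cite{PS05};
for the density of almost periodic points see also \cite[Theorem 6.8]{WOC}.
The closest precedent for Theorem~\ref{thm:B} that we know is Yuan's formula
\cite{Yuan}, which expresses the metric mean dimension of $G_K$ through entropy
at scale $\eps$ when $K$ lies in the convex hull of finitely many measures.
\end{Rem}

\subsection{Organization of this paper}
Section~\ref{sec:prelim} contains the definitions and the standard facts we
quote. Theorem~\ref{thm:B} is proved in Section~\ref{sec:B} and
Theorem~\ref{thm:A} in Section~\ref{sec:A}. Section~\ref{sec:comments} closes
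with a comment and a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant measures}
Rescaling $d$ affects neither theorem, so we assume $\diam X\le1$. The
weak$^*$ topology of $M(X)$ is induced by the norm
\[
\|\sigma\|=\sup\Big\{\Big|\int f\,d\sigma\Big|:\
f\colon X\to[0,1]\text{ is $1$-Lipschitz}\Big\}
\]
on signed measures. We have $\|\mu-\nu\|\le1$ on $M(X)$ and
$\|\delta_x-\delta_y\|\le d(x,y)$. For $F\subseteq M(X)$ put
$X_{n,F}=\{x:\Upsilon_n(x)\in F\}$.

\subsection{Entropy}
Let $d_n(x,y)=\max_{0\le j<n}d(T^jx,T^jy)$ and
$B_n(x,\eps)=\{y:d_n(x,y)\le\eps\}$. For $Z\subseteq X$ let
\[
C(Z;t,\eps)=\lim_{N\to\infty}\ \inf\sum_i2^{-tn_i},
\]
where the infimum runs over the finite or countable covers of $Z$ by balls
$B_{n_i}(c_i,\eps)$ with all $n_i\ge N$. The number
$\htop(Z,\eps)=\inf\{t\ge0:C(Z;t,\eps)=0\}$ is nondecreasing as
$\eps\downarrow0$, and its limit is Bowen's entropy $\htop(T,Z)$.

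For a finite Borel partition $\xi$, let $\xi(x)$ be the atom containing $x$,
let $\xi^n=\bigvee_{j=0}^{n-1}T^{-j}\xi$, and let
$H_\mu(\xi)=-\sum_{A\in\xi}\mu(A)\log\mu(A)$. We quote three facts about
$\mu\in M(T,X)$.
\begin{itemize}
\item[(E1)] $\frac1nH_\mu(\xi^n)$ decreases to $h_\mu(T,\xi)$
\cite[Theorem 4.10]{Wal}.
\item[(E2)] If $\diam\xi_k\to0$, then $h_\mu(T,\xi_k)\to h_\mu(T)$
\cite[Theorem 8.3]{Wal}.
\item[(E3)] Both $h_\mu(T,\xi)$ and $h_\mu(T)$ are affine in $\mu$, and each is
the integral of its values over the ergodic decomposition of $\mu$
\cite[Theorems 8.1 and 8.4]{Wal}.
\end{itemize}
Partitions as in \eqref{eq:scale} exist (see Lemma~\ref{lem:part}), so
$h_\mu(\eps)$ is finite. By (E2),
\begin{equation}\label{eq:mono}
h_\mu(\eps)\uparrow h_\mu(T)\qquad\text{as }\eps\downarrow0 .
\end{equation}

\subsection{Product property and uniform separation}
Both notions come from \cite{PS}. Let $g$ be a nondecreasing unbounded
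integer-valued function with $g(n)<n$ and $g(n)/n\to0$. Denote by
$B_n(g;x,\eps)$ the closed set of those $y$ for which $d(T^jx,T^jy)>\eps$ for
at most $g(n)$ indices $0\le j<n$.

\begin{Def}
$T$ has the \emph{$g$-almost product property} if there is a nonincreasing
$m\colon(0,\infty)\to\NN=\{1,2,\dots\}$ such that
\begin{equation}\label{eq:prod}
\bigcap_k T^{-(n_1+\dots+n_{k-1})}B_{n_k}(g;x_k,\eps_k)\neq\emptyset
\end{equation}
for every finite list of points $x_k$, numbers $\eps_k>0$ and lengths
$n_k\ge m(\eps_k)$.
\end{Def}

By compactness, \eqref{eq:prod} then holds for infinite lists too.

\begin{Def}
A set is \emph{$(\delta,n,\eps)$-separated} if any two of its points $x\neq y$
satisfy $d(T^jx,T^jy)>\eps$ for at least $\delta n$ indices $0\le j<n$. The map
$T$ has \emph{uniform separation} if for each $\eta>0$ there are
$\delta^*,\eps^*>0$ with the following property: for every ergodic $\nu$, every
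neighborhood $F\subseteq M(X)$ of $\nu$ and all large $n$, the set $X_{n,F}$
contains a $(\delta^*,n,\eps^*)$-separated set of at least
$2^{n(h_\nu(T)-\eta)}$ points.
\end{Def}

\subsection{Large numbers and Hamming balls}
Put $s_0=0$ and $s_n=1+\dots+n$, so that $s_{n+1}/s_n\to1$. We call
$\{s_{n-1},\dots,s_n-1\}$ the \emph{$n$th block} of times. Kolmogorov's strong
law \cite[Chapter IV, \S3]{Shi} says that independent random variables $Z_k$
with $\sum_k\operatorname{Var}(Z_k)/s_k^2<\infty$ satisfy
\begin{equation}\label{eq:lln}
\frac1{s_n}\sum_{k=1}^n(Z_k-\EE Z_k)\to0\quad\text{almost surely.}
\end{equation}
In particular, \eqref{eq:lln} holds for independent $Z_k$ with
$\EE Z_k^2=O(k^2)$.

We also use the usual binomial estimate. For $0<\theta\le\frac12$, at most
$2^{N\psi_q(\theta)}$ words of $\{1,\dots,q\}^N$ differ from a given word in at
most $\theta N$ places, where
\[
\psi_q(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)+\theta\log q .
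\]
For fixed $q$, $\psi_q(\theta)\to0$ as $\theta\to0$.

\section{Proof of Theorem \ref{thm:B}: Independent Orbit Segments}\label{sec:B}

\subsection{Partitions and counting}
The two lemmas of this subsection hold for every system $(X,T)$.

\begin{Lem}\label{lem:part}
Suppose that $q$ closed balls of radius $\eps/4$ cover $X$. Let $\delta>0$ and
$\rho=\delta\eps/(16q)$. For every $\mu\in M(X)$ there are a partition $\xi$
into $q$ possibly empty atoms, with $\diam\xi\le\eps$ and $\mu(\partial\xi)=0$,
and a Borel set $E$ with $\mu(E)\le\delta$, such that
\begin{equation}\label{eq:pad}
x\notin E,\quad d(x,y)\le2\rho\quad\Longrightarrow\quad\xi(x)=\xi(y).
\end{equation}
\end{Lem}

\begin{proof}
Let $c_1,\dots,c_q$ be the centers of the balls. For $r\in[\eps/4,\eps/2]$, let
$\xi_r$ classify the points $x$ by the least $i$ with $d(x,c_i)\le r$, and put
\[
E_r=\{x:\ |d(x,c_i)-r|\le2\rho\text{ for some }i\}.
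\]
Then $\diam\xi_r\le\eps$, and the pair $(\xi_r,E_r)$ satisfies \eqref{eq:pad}.
A given $x$ lies in $E_r$ for a set of $r$ of length at most $4q\rho$. By
Fubini's theorem the average of $\mu(E_r)$ over $r$ is at most
$16q\rho/\eps=\delta$, so $\mu(E_r)\le\delta$ for uncountably many $r$.
Finally, $\partial\xi_r$ lies in the union of the spheres
$\{x:d(x,c_i)=r\}$, which is $\mu$-null for all but countably many $r$.
\end{proof}

\begin{Lem}\label{lem:count}
Let $\mu\in M(T,X)$ and $t>h_\mu(\eps)$. There are an open neighborhood
$F\subseteq M(X)$ of $\mu$ and a constant $L$ such that, for every $n$, the set
$X_{n,F}$ is covered by at most $L2^{nt}$ sets of $d_n$-diameter at most $\eps$.
\end{Lem}

\begin{proof}
Choose $\xi$ as in \eqref{eq:scale} and $l\in\NN$ with $H_\mu(\xi^l)<lt$.
Perturb $(\mu(A))_{A\in\xi^l}$ to a strictly positive probability vector $p$,
so slightly that $\varphi(x)=-\log p(\xi^l(x))$ has $\int\varphi\,d\mu<lt$. The
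atoms of $\xi^l$ have $\mu$-null boundaries. Hence $\int\varphi\,d\nu<lt$ for
all $\nu$ in some open neighborhood $F$ of $\mu$.

If $x\in X_{n,F}$, then $\sum_{j<n}\varphi(T^jx)<nlt$. So for some residue
$0\le r<l$,
\[
\prod_{0\le j<n,\ j\equiv r\ (\mathrm{mod}\ l)}p(\xi^l(T^jx))>2^{-nt}.
\]
For fixed $r$, these products sum to $1$ over all strings of atoms, so at most
$2^{nt}$ strings satisfy the inequality. The residue, the string and the atom
$\xi^l(x)$ together determine $\xi^n(x)$. Thus $X_{n,F}$ meets at most
$l\cdot\#\xi^l\cdot2^{nt}$ atoms of $\xi^n$, and each has $d_n$-diameter at
most $\eps$.
\end{proof}

\subsection{Transitive tracing}
For $\mathbf x=(x_n)\in X^{\NN}$, let $(y_j)_{j\ge0}$ be the sequence
\eqref{eq:concat}, that is,
\[
y_{s_{n-1}+i}=T^ix_n\qquad(n\ge1,\ 0\le i<n).
\]

\begin{Lem}\label{lem:trace}
Under the hypotheses of Theorem~\ref{thm:B} there is a sequence $\gamma_N\to0$
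with the following property. For every $\mathbf x\in X^\NN$ there is a point
$z=z(\mathbf x)\in\Tran$ such that
\begin{equation}\label{eq:trace}
\frac1N\sum_{j<N}d(T^jz,y_j)\le\gamma_N\qquad\text{for all }N.
\end{equation}
\end{Lem}

\begin{proof}
Let $\lambda\in M(T,X)$ have full support. Let $U_1,U_2,\dots$ list a countable
base of nonempty open sets, each occurring infinitely often. Since
$\int\Upsilon_n(u)(U_k)\,d\lambda(u)=\lambda(U_k)$ for every $n$, there is a
point $u_k$ with $T^iu_k\in U_k$ for at least $2^k\lambda(U_k)$ indices
$0\le i<2^k$. Put $x_n'=u_k$ if $n=2^k$ with $k\ge1$, and $x'_n=x_n$ otherwise.

Let $n_0=m(1)$, and let $\eps_n\to0$ so slowly that $m(\eps_n)\le n$ for all
$n>n_0$. Apply \eqref{eq:prod}, beginning with an arbitrary segment of length
$s_{n_0}$ and precision $1$. This gives a point $z$ with
\[
T^{s_{n-1}}z\in B_n(g;x_n',\eps_n)\qquad\text{for all }n>n_0 .
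\]
The powers of $2$ up to $n$ sum to at most $2n$. So for $s_{n-1}<N\le s_n$,
\[
\sum_{j<N}d(T^jz,y_j)\le s_{n_0}+2n+\sum_{n_0<k\le n}\big(k\eps_k+g(k)\big).
\]
The right side is $o(n^2)=o(N)$ and does not depend on $\mathbf x$. This proves
\eqref{eq:trace}.

Fix a member $U$ of the base. For infinitely many $k$ we have $U_k=U$ and
$2^k\lambda(U)>g(2^k)$. For each large such $k$, some visit of $u_k$ to $U$ is
traced by $z$ within $\eps_{2^k}$ during the block of length $2^k$. Hence
$\omega_T(z)$ meets $\overline U$. As $U$ is arbitrary and $\omega_T(z)$ is
closed, $\omega_T(z)=X$.
\end{proof}

\subsection{Choice of the laws}

\begin{Lem}\label{lem:chain}
Let $K\subseteq M(T,X)$ be nonempty, compact and connected. There are
$\mu_n\in K$ such that the set of limit points of
$\bar\mu_n=\frac1{s_n}\sum_{k=1}^nk\mu_k$ is $K$.
\end{Lem}

\begin{proof}
Fix $\alpha\in K$. By connectedness, for each $l$ there is a finite chain in
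$K$ from $\alpha$ to $\alpha$, with steps shorter than $1/l$, that passes
through a finite $1/l$-dense subset of $K$. Joining these chains gives a
sequence $(\alpha_i)_{i\ge1}$ in $K$ with limit set $K$ and
$\|\alpha_i-\alpha_{i-1}\|\to0$.

Put $\mu_n=\alpha_i$ for $i!\le n<(i+1)!$. For such $n$, with $i\ge2$, every
$\mu_k$ with $n/i\le k\le n$ equals $\alpha_{i-1}$ or $\alpha_i$. The indices
$k<n/i$ carry at most the fraction $1/i$ of the weight $s_n$. Therefore
$\|\bar\mu_n-\alpha_i\|\le1/i+\|\alpha_i-\alpha_{i-1}\|\to0$.
\end{proof}

\subsection{The entropy formula: Proof of Theorem \ref{thm:B}}
Fix $\eps>0$ and put $h=\inf_{\mu\in K}h_\mu(\eps)$. We show that
$G_K^T\neq\emptyset$ and
\begin{equation}\label{eq:goal}
\htop(G_K,\eps)\le h\le\htop(T,G_K^T).
\end{equation}
Since $G_K^T\subseteq G_K$, the theorem follows on letting $\eps\to0$.

For the first inequality, let $\mu\in K$ and $t'>t>h_\mu(\eps)$, and take $F$
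and $L$ from Lemma~\ref{lem:count}. For every $N$ we have
$G_K\subseteq\bigcup_{n\ge N}X_{n,F}$. Hence
$C(G_K;t',\eps)\le\lim_N\sum_{n\ge N}L2^{n(t-t')}=0$, and so
$\htop(G_K,\eps)\le h_\mu(\eps)$.

For the rest, take $\mu_n$ from Lemma~\ref{lem:chain} and let $\mathbf x$ have
law $\PP=\mu_1\times\mu_2\times\cdots$. For each $\mathbf x$ fix a point
$z(\mathbf x)$ as in Lemma~\ref{lem:trace}. This choice need not be measurable,
because we only compute probabilities of events defined by $(y_j)$.

\medskip\noindent\textbf{Step 1. Almost surely $z(\mathbf x)\in G_K^T$.}
For a continuous function $f$, the variables $Z_k=\sum_{i<k}f(T^ix_k)$ are
independent, bounded by $k\max|f|$, and have mean $k\int f\,d\mu_k$. By
\eqref{eq:lln}, almost surely
\[
\frac1{s_n}\sum_{j<s_n}f(y_j)-\int f\,d\bar\mu_n\to0
\]
for all $f$ in a countable dense subset of $C(X)$. On this event the measures
$\frac1{s_n}\sum_{j<s_n}\delta_{y_j}$ have limit set $K$, and by
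\eqref{eq:trace} so do the measures $\Upsilon_{s_n}(z)$. For
$s_n\le N<s_{n+1}$ we have
$\|\Upsilon_N(z)-\Upsilon_{s_n}(z)\|\le(N-s_n)/N\to0$. Thus $M_z=K$, and
$z\in\Tran$ by Lemma~\ref{lem:trace}. In particular $G_K^T\ne\emptyset$.

\medskip\noindent\textbf{Step 2. Typical names have small probability.}
Choose $q=q(\eps)$ as in Lemma~\ref{lem:part}. Let $0<\delta<1/6$ and
$\rho=\delta\eps/(16q)$. For each $n$, apply that lemma to $\mu_n$ to get a set
$E_n$ and a partition $\xi_n$ with atoms labeled $1,\dots,q$.

The \emph{name} of a sequence $(w_j)_{j\ge0}$ in $X$ is defined as follows: if
$j$ is in the $n$th block, its $j$th letter is the label of $\xi_n(w_j)$. Let
$W_N(\mathbf x)$ be the word formed by the first $N$ letters of the name of
$(y_j)$. For a word $a$ of length $N$, put $P(a)=\PP(W_N=a)$. Call a time $j$
in the $n$th block \emph{bad} if $y_j\in E_n$. We claim that almost surely, for
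all large $N$,
\begin{equation}\label{eq:typ}
\#\{j<N: j\text{ is bad}\}\le2\delta N
\qquad\text{and}\qquad P(W_N(\mathbf x))\le2^{-N(h-\delta)}.
\end{equation}

The number of bad times in the $k$th block depends only on $x_k$, is at most
$k$, and has mean $k\mu_k(E_k)\le k\delta$. Next, independence gives
\[
-\log P(W_{s_n}(\mathbf x))=\sum_{k=1}^nI_k,\qquad
I_k=-\log\mu_k\big(\xi_k^k(x_k)\big),
\]
where $\xi_k^k=\bigvee_{i<k}T^{-i}\xi_k$. By (E1) and \eqref{eq:scale},
$\EE I_k=H_{\mu_k}(\xi_k^k)\ge kh$. As $\xi_k^k$ has at most $q^k$ atoms,
$\PP(I_k>k\log q+u)\le2^{-u}$ for $u\ge0$, and so $\EE I_k^2=O(k^2)$. Two
applications of \eqref{eq:lln} now give, almost surely along $N=s_n$,
\[
\limsup\frac{\#\{j<N:j\text{ is bad}\}}N\le\delta,\qquad
\liminf\frac{-\log P(W_N(\mathbf x))}N\ge h .
\]
Both numerators are nondecreasing in $N$, and $s_{n+1}/s_n\to1$. So these
bounds hold along all $N$, which proves the claim.

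\medskip\noindent\textbf{Step 3. A dynamical ball accounts for few names.}
By Steps 1 and 2 there are $N_0$ and an event $\Omega$ with
$\PP(\Omega)\ge\frac12$ on which $z(\mathbf x)\in G_K^T$ and \eqref{eq:typ}
holds for all $N\ge N_0$. Enlarge $N_0$ so that $\gamma_N\le\delta\rho$ for
$N\ge N_0$.

Consider a ball $B=B_N(c,\rho)$ with $N\ge N_0$, and let $\mathbf x\in\Omega$
satisfy $z=z(\mathbf x)\in B$. By \eqref{eq:trace}, at most $\delta N$ times
$j<N$ have $d(T^jz,y_j)>\rho$. At every other time $j<N$ we have
$d(y_j,T^jc)\le2\rho$. If such a time is not bad, then by \eqref{eq:pad} the
names of $(y_j)$ and $(T^jc)$ agree there. Hence $W_N(\mathbf x)$ differs in at
most $3\delta N$ places from a word that depends only on $B$.

This leaves at most $2^{N\psi_q(3\delta)}$ possible values of $W_N(\mathbf x)$,
and by \eqref{eq:typ} each has probability at most $2^{-N(h-\delta)}$.
Therefore $\{\mathbf x\in\Omega:z(\mathbf x)\in B\}$ is contained in an event of
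probability at most $2^{-Nt}$, where
\[
t=h-\delta-\psi_q(3\delta).
\]
If balls $B_{n_i}(c_i,\rho)$ with $n_i\ge N_0$ cover $G_K^T$, then the
corresponding events cover $\Omega$, and so $\sum_i2^{-tn_i}\ge\frac12$. Thus
$\htop(T,G_K^T)\ge\htop(G_K^T,\rho)\ge t$. Since $q$ does not depend on
$\delta$, letting $\delta\to0$ gives the second inequality in \eqref{eq:goal}.
\qed

\section{Proof of Theorem \ref{thm:A}: Saturated Property and Minimal Sets}
\label{sec:A}

By Theorem~\ref{thm:B} and the bound $h_\mu(\eps)\le h_\mu(T)$, a nonempty
compact connected $K$ satisfies \eqref{eq:sat} as soon as
\begin{equation}\label{eq:swap}
\sup_{\eps>0}\ \inf_{\mu\in K}h_\mu(\eps)\ge\inf_{\mu\in K}h_\mu(T).
\end{equation}
We check this in the two cases and then prove the density statements.

\subsection{Convex hulls of finitely many measures}
Let $K$ lie in the convex hull of $\nu_1,\dots,\nu_r\in M(T,X)$. For a
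probability vector $p$ write $\nu_p=\sum_ip_i\nu_i$. If
$\nu_p(\partial\xi)=0$, then $\nu_i(\partial\xi)=0$ whenever $p_i>0$. So (E3)
gives
\[
h_{\nu_p}(\eps)\ge\phi_\eps(p):=\sum_ip_ih_{\nu_i}(\eps).
\]
Each $\phi_\eps$ is continuous. By \eqref{eq:mono} and (E3),
$\phi_\eps(p)\uparrow h_{\nu_p}(T)\in[0,\infty]$ as $\eps\downarrow0$. Let
$t<\inf_{\mu\in K}h_\mu(T)$. The open sets $\{\phi_\eps>t\}$ are nested and
cover the compact set $\{p:\nu_p\in K\}$, so one of them contains it. This
proves \eqref{eq:swap}, and $T$ is transitively-convex-saturated.

\subsection{Uniform separation}
Given $\eta>0$, take $\delta^*,\eps^*$ from the definition of uniform
separation. A set of $d_n$-diameter at most $\eps^*$ contains at most one point
of a $(\delta^*,n,\eps^*)$-separated set. So for ergodic $\nu$ and
$t>h_\nu(\eps^*)$, Lemma~\ref{lem:count} gives
$2^{n(h_\nu(T)-\eta)}\le L2^{nt}$ for all large $n$. Hence
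$h_\nu(T)\le h_\nu(\eps^*)+\eta$.

Now let $\mu\in M(T,X)$, and let $\xi$ satisfy $\diam\xi\le\eps^*$ and
$\mu(\partial\xi)=0$. Almost every ergodic component $\nu$ of $\mu$ has
$\nu(\partial\xi)=0$, and therefore $h_\nu(T)\le h_\nu(T,\xi)+\eta$. Integrating
by (E3) and taking the infimum over $\xi$, we get
\[
h_\mu(T)\le h_\mu(\eps^*)+\eta\qquad\text{for all }\mu\in M(T,X).
\]
Thus \eqref{eq:swap} holds for every $K$, which proves part (2).

\subsection{Minimal sets}\label{sec:minimal}
Let $\mu\in M(T,X)$ and $\eps>0$. By Theorem~\ref{thm:B} there is a point $x$
with $M_x=\{\mu\}$. Choose $n\ge m(\eps)$ with $\|\Upsilon_n(x)-\mu\|\le\eps$
and $g(n)\le\eps n$. The compact set
\[
Y=\bigcap_{k\ge0}T^{-kn}B_n(g;x,\eps)
\]
is nonempty by \eqref{eq:prod}, and $T^nY\subseteq Y$. Every $y\in Y$ has
$\|\Upsilon_n(y)-\Upsilon_n(x)\|\le2\eps$. Averaging over $y,T^ny,\dots$ gives
$\|\Upsilon_{kn}(y)-\mu\|\le3\eps$ for all $k\ge1$.

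The compact set $Y\cup TY\cup\dots\cup T^{n-1}Y$ is mapped into itself by $T$,
so it contains a minimal set. Let $\nu$ be an ergodic measure on that minimal
set, which then equals $S_\nu$. By Birkhoff's theorem, some point $T^iy$ with
$y\in Y$ has empirical measures converging to $\nu$. The same then holds for
$y$, so $\|\nu-\mu\|\le3\eps$. Thus the ergodic measures with minimal support
are dense in $M(T,X)$.

Finally, let $U\subseteq X$ be nonempty and open. The set
$\{\nu\in M(T,X):\nu(U)>0\}$ is open and contains the measure of full support,
so it contains a measure with minimal support. Hence $U$ meets a minimal set,
and every point of a minimal set is almost periodic. This completes part (1)
and the proof of Theorem~\ref{thm:A}. \qed

\section{Comments and Further Questions}\label{sec:comments}

\subsection{Systems without a measure of full support}
In Section~\ref{sec:B}, full support served only to produce the points $u_k$ of
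Lemma~\ref{lem:trace}. If we take $x_n'=x_n$ for all $n$, the same proof shows
that the $g$-almost product property alone gives $G_K\ne\emptyset$ and
$\htop(T,G_K)=\lim_{\eps\to0}\inf_{\mu\in K}h_\mu(\eps)$. Together with the two
cases of \eqref{eq:swap}, this also reproves \cite[Theorems 1.1 and 1.2]{PS}.

\subsection{Loss of scale}
Step 3 passes from the scale $\eps$ to the scale $\rho=\delta\eps/(16q)$. This
costs nothing for entropy, but it matters for metric mean dimension, where the
case of an arbitrary compact connected $K$ is left open in \cite{Yuan}.

\begin{Que}
Under the hypotheses of Theorem~\ref{thm:B}, is there a constant $\kappa>0$
such that
$\inf_{\mu\in K}h_\mu(\eps)\le\htop(G_K^T,\kappa\eps)+o(|\log\eps|)$ as
$\eps\to0$?
\end{Que}

\end{document}
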